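\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\vol}{vol}
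\DeclareMathOperator{\diag}{diag}

\title[Optimally dense closed geodesics]{Optimally dense closed geodesics in arithmetic hyperbolic manifolds of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 22E40, 37D40}

\begin{document}

\begin{abstract}
We study the shortest closed geodesic that passes within distance $\eps$ of every point of a closed hyperbolic $n$-manifold. Comparing volumes bounds its length from below by a multiple of $\eps^{1-n}$. The construction of Basmajian, Parlier and Souto gives an upper bound which is larger by a factor $\log(1/\eps)$. We close this gap for all closed arithmetic hyperbolic manifolds of odd dimension, apart from the exceptional families in dimensions $3$ and $7$: the length has order exactly $\eps^{1-n}$. The proof covers the manifold by thin tubes around closed geodesics, obtained from a discrete set of symplectic forms, and joins these geodesics using the specification property. When the field of definition is not $\QQ$, we also find, in a fixed finite cover and at every small scale, a geodesic link whose embedded tube fills a definite proportion of the volume.
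\end{abstract}

\maketitle

\section{Introduction}

Closed geodesics are dense in a closed hyperbolic manifold, and it is natural to ask how economically they can fill it. Call a subset of a closed hyperbolic $n$-manifold $M$ \emph{$\eps$-dense} if every point of $M$ is at distance at most $\eps$ from it. Let $\ell_M(\eps)$ be the least length of an $\eps$-dense closed geodesic. We are interested in the growth of $\ell_M(\eps)$ as $\eps\to0$.

Basmajian, Parlier and Souto \cite{BPS} studied this quantity for surfaces, and Doan \cite{Doan} extended their work to surfaces with cusps. The arguments of \cite{BPS} adapt to every dimension (see \S\ref{s.tubes} and \S\ref{s.main}), and give
\begin{equation}\label{gap}
c\,\eps^{1-n}\le \ell_M(\eps)\le C\,\eps^{1-n}\log(1/\eps)\qquad(0<\eps\le 1/2).
\end{equation}
The lower bound compares the volume of $M$ with that of a tube. For the upper bound, one covers $M$ by tubes around roughly $\eps^{1-n}$ segments of bounded length, and then finds a closed geodesic which follows each segment to within $\eps$. Steering a geodesic with this precision takes time of order $\log(1/\eps)$, and this price is paid once for each segment. In \cite[\S1]{BPS}, the authors raise the problem of understanding the logarithmic discrepancy between their two bounds. We know of no closed hyperbolic manifold, in any dimension, for which the order of $\ell_M(\eps)$ has been determined.

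In this paper we determine it for arithmetic manifolds of odd dimension. Recall that arithmetic hyperbolic manifolds come in three types \cite{BBKS}. Type I is defined by quadratic forms and type II by skew-Hermitian forms over quaternion algebras. Type III consists of exceptional families which exist only in dimensions $3$ and $7$.

\begin{thma}\label{thmA}
Let $n\ge3$ be odd, and let $M$ be a closed arithmetic hyperbolic $n$-manifold of type I or II. There is a constant $C>1$ such that
\[
C^{-1}\eps^{1-n}\le \ell_M(\eps)\le C\,\eps^{1-n}\qquad\text{for all } 0<\eps\le1/2 .
\]
In particular, this holds for every closed arithmetic hyperbolic manifold of odd dimension $n\neq3,7$.
\end{thma}

A three-dimensional example is the Seifert--Weber dodecahedral space. We stress that the theorem does not cover surfaces, which are the setting of \cite{BPS}. Our construction needs $n+1$ to be even, and we leave the problem open in even dimensions, as well as for non-arithmetic manifolds and those of type III.

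The same construction gives packings. Luo and Markovi\'c \cite{LM} recently proved that, for $n\ge3$, most closed geodesics of length about $r$ have an embedded tube of radius $r^{-\kappa}$, for any fixed $\kappa>3/(n-2)$. Volume limits the radius to the order $r^{-1/(n-1)}$. If several components are allowed, this limit can be attained.

\begin{thma}\label{thmB}
Let $M$ be as in Theorem \ref{thmA}, with field of definition different from $\QQ$. There are a finite cover $M'$ of $M$ and a constant $C>1$ with the following property. For every sufficiently small $\eps>0$, there is a $C\eps$-dense finite union of disjoint simple closed geodesics in $M'$ whose open $\eps$-neighborhood is a disjoint union of embedded tubes. These tubes have total volume at least $C^{-1}\vol(M')$.
\end{thma}

Such a link resembles a geodesic foliation seen at resolution $\eps$. By a theorem of Zeghib \cite{Ze}, a closed hyperbolic $3$-manifold has no continuous foliation by geodesics.

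To remove the logarithm, we cover $M$ efficiently by tubes around \emph{long} geodesics, so that the cost of steering is paid only rarely. The difficulty is that nearby geodesics separate exponentially, so a locally parallel family does not stay efficient. We use an algebraic family instead. An invertible alternating matrix of size $n+1$ defines an infinitesimal screw motion of $\HH^n$, and hence an axis. We take the axes of the matrices in a suitable discrete set whose rotation speeds are all of order $R$. Whether such an axis passes very close to a given point can be read off from a translate of the discrete set by an element of $\SL_{n+1}(\RR)$. The key fact is that \emph{every} such translate meets a fixed compact set. Thus no point of $M$ is missed.

Several ingredients come from earlier work. Expressing an approximation problem through diagonal translates of a lattice is the principle of Dani's correspondence \cite{Dani}. Ballas and Long \cite{BL} used embeddings of type I lattices in unitary lattices of $\SL_{n+1}(\RR)$ to construct thin groups. Duke, Rudnick and Sarnak \cite{DRS} counted integral alternating matrices of given Pfaffian; we need only an easy upper bound of the same order. Our joining lemma is the $n$-dimensional version of \cite[Theorem 2.4]{BPS}, which we derive from Bowen's specification property \cite{Bow}. Winding repeatedly around closed geodesics before joining them, so that the shadowing improves exponentially, is also used by Thompson and Wang \cite[\S3]{TW}.

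We collect background material in \S\ref{s.back}. In \S\ref{s.constr}, we construct the family of closed geodesics under an abstract hypothesis on the fundamental group. In \S\ref{s.main}, we join them into a single closed geodesic. The hypothesis is verified for arithmetic manifolds in \S\ref{s.verify}, which completes the proof of Theorem \ref{thmA}. Theorem \ref{thmB} is proved in \S\ref{s.ext}.

\section{Background}\label{s.back}

Throughout, $n=2m-1\ge3$ and $N=n+1=2m$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Constants never depend on $\eps$, or on the parameters $R$ and $T$.

\subsection{Hyperbolic space and tubes}\label{s.tubes}
Let $J=\diag(1,\dots,1,-1)$ and $\langle x,y\rangle=x^{t}Jy$ on $\RR^N$. We use the hyperboloid model
\[
\HH^n=\{x:\langle x,x\rangle=-1,\ x_N>0\},
\]
with base point $o=(0,\dots,0,1)^t$. We set $H=\SO_0(n,1)$ and $G=\SL_N(\RR)$.

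A geodesic line has the form $P\cap\HH^n$, where $P$ is a plane of signature $(1,1)$. Its orthogonal complement $P^\perp$ is positive definite. A point at distance $d$ from the line can be written as
\begin{equation}\label{fermi}
(\cosh d)\,p+(\sinh d)\,u,\qquad p\in P\cap\HH^n,\quad u\in P^\perp,\quad\langle u,u\rangle=1 .
\end{equation}

Let $v_{n-1}$ be the volume of the unit ball in $\RR^{n-1}$. The $\eps$-neighborhood of a closed geodesic of length $\ell$ has volume at most
\begin{equation}\label{tube}
v_{n-1}\,\ell\,\sinh^{n-1}\eps ,
\end{equation}
with equality if it is an embedded tube. This gives the lower bounds in \eqref{gap} and in Theorem \ref{thmA}.

An $\eps$-dense closed geodesic in a finite cover $M'$ of $M$ projects to an $\eps$-dense closed geodesic in $M$. Hence $\ell_M(\eps)\le\ell_{M'}(\eps)$, and we may pass to finite covers when proving upper bounds.

\subsection{Closed geodesics and specification}
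Let $M=\Gamma\backslash\HH^n$ be closed, with diameter $\Delta$. A closed geodesic of length at most $T$ is represented by an element of $\Gamma$ which moves $o$ by at most $T+2\Delta$. By volume comparison, there are $O(e^{(n-1)T})$ such closed geodesics.

The geodesic flow of $M$ is a mixing Anosov flow, so it has the periodic specification property. We use it in the following form.

\begin{theorem}[Bowen \cite{Bow}]\label{spec}
For each $\delta>0$ there is $K>0$ with the following property. Given unit speed geodesic segments $c_i\colon[0,t_i]\to M$ for $1\le i\le k$, there are a closed geodesic $\gamma\colon \RR\to M$ of length at most $\sum_i(t_i+K)$, and times $s_i$, such that
\[
d(\gamma(s_i+t),c_i(t))<\delta\qquad(0\le t\le t_i,\ 1\le i\le k).
\]
\end{theorem}

\subsection{Alternating matrices}
Let
\[
\Omega=\{\omega\in M_N(\RR):\omega^t=-\omega,\ \det\omega=1\},\qquad \Omega_T=\{\omega\in\Omega:\|\omega\|\le T\}.
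\]
The group $G$ acts on $\Omega$ by $g\cdot\omega=g\omega g^t$. There are two orbits, distinguished by the sign of the Pfaffian, and each contains an orthogonal matrix. The stabilizers are isomorphic to $\Sp_N(\RR)$. Since $G$ preserves Lebesgue measure on the space of alternating matrices, the formula
\[
\mu(S)=\operatorname{Leb}\{t\omega:\omega\in S,\ 1\le t\le2\}
\]
defines a $G$-invariant Radon measure on $\Omega$.

\begin{lemma}\label{volume}
We have $\mu(\Omega_T)=O(T^{m(n-1)})$ for $T\ge1$.
\end{lemma}

\begin{proof}
An alternating matrix has singular values $s_1\ge\dots\ge s_m\ge0$, each repeated twice. By Weyl's integration formula for $\mathfrak{so}(2m)$, the image of Lebesgue measure in these coordinates has density proportional to
\[
\prod_{i<j}(s_i^2-s_j^2)^2\le\prod_{i<m}s_i^{4(m-i)} .
\]
The set that defines $\mu(\Omega_T)$ lies in $\{s_1\le 2T,\ s_1\cdots s_m\le2^m\}$. Integrating first in $s_m$, we bound its measure by a constant times
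\[
\prod_{i<m}\int_0^{2T}s^{4(m-i)-1}\,ds=O(T^{2m(m-1)}).
\]
Finally, $2m(m-1)=m(n-1)$.
\end{proof}

We write elements of $\Omega$ in block form as
\begin{equation}\label{block}
\omega=\begin{pmatrix}\alpha&\beta\\-\beta^t&0\end{pmatrix},\qquad \alpha=\alpha(\omega)\in M_n(\RR),\quad\beta=\beta(\omega)\in\RR^n .
\end{equation}
Since $n$ is odd, the alternating matrix $\alpha$ is singular. For $\kappa\ge1$, we say that $\alpha$ is \emph{$\kappa$-regular} if its $n-1$ largest singular values lie in $[\kappa^{-1},\kappa]$.

\begin{lemma}\label{interlace}
If all singular values of $\omega\in\Omega$ lie in $[\kappa^{-1},\kappa]$, then $\alpha(\omega)$ is $\kappa$-regular and $|\beta(\omega)|\le\kappa$.
\end{lemma}

\begin{proof}
The Hermitian matrix $i\omega$ has $m$ eigenvalues in $[\kappa^{-1},\kappa]$, and $m$ in $[-\kappa,-\kappa^{-1}]$. By Cauchy's interlacing theorem, its principal submatrix $i\alpha$ has at least $m-1$ eigenvalues in each of these intervals. Also $|\beta|\le\|\omega\|$.
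\end{proof}

\subsection{Arithmetic hyperbolic manifolds}\label{s.arith}
We refer to \cite{BBKS} for the classification, to \cite{KMRT} for algebras with involution, and to \cite{PR} for arithmetic groups. A lattice $\Gamma$ of type I or II is described by a totally real number field $F\subset\RR$, its \emph{field of definition}, and an $F$-algebra $A$ with an orthogonal involution $\sigma$. After diagonalizing the defining form, the two cases are as follows.
\begin{itemize}
\item[(I)] $A=M_N(F)$ and $\sigma(y)=Q^{-1}y^tQ$, where $Q=\diag(q_1,\dots,q_N)$ with $q_i\in F^\times$.
\item[(II)] $A=M_m(D)$ and $\sigma(y)=Q^{-1}y^\dagger Q$. Here $D$ is a quaternion division algebra over $F$ which splits at all real places, $\dagger$ is the quaternionic conjugate transpose, and $Q=\diag(q_1,\dots,q_m)$ with $q_i$ nonzero pure quaternions.
\end{itemize}
At the identity embedding of $F$, the pair $(A\otimes_F\RR,\sigma)$ is identified with $M_N(\RR)$ with the involution $y\mapsto Jy^tJ$. At each other embedding, it is isomorphic to $M_N(\RR)$ with the transpose. We fix a $\sigma$-stable order $\oo\subset A$. After conjugation, $\Gamma$ has a finite index subgroup contained in $H\cap\oo$.

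We use three classical facts about a connected semisimple group $\bG$ over a number field and an arithmetic subgroup $\Lambda$.
\begin{itemize}
\item[(A1)] The group $\Lambda$ is a lattice in the product of the groups of points of $\bG$ at the archimedean places \cite{BHC}. Compact factors may be discarded.
\item[(A2)] If one of these factors is compact, the lattice is cocompact. This follows from Godement's criterion \cite{BHC,PR}.
\item[(A3)] Suppose that the field is $\QQ$, and let $\bS$ be a maximal $\QQ$-split torus of $\bG$. There are a compact set $\CC\subset\bG(\RR)$ and a finite set $\Xi\subset\bG(\QQ)$ such that $\bG(\RR)=\CC\,\bS(\RR)\,\Xi\,\Lambda$.
\end{itemize}
Fact (A3) is a consequence of Borel's reduction theory \cite[\S\S12--13]{Bor}. Indeed, $\bG(\RR)=\mathfrak S\,\Xi\,\Lambda$ for a Siegel set $\mathfrak S$, and a Siegel set is contained in the product of a compact set and $\bS(\RR)$.

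\section{Construction of closed geodesics}\label{s.constr}

Let $\Gamma<H$ be a torsion-free cocompact lattice, and let $M=\Gamma\backslash\HH^n$. The construction uses the following data.

\begin{hypothesis}\label{hyp}
There are a lattice $\Lambda<G$ containing $\Gamma$, and a set $\OO\subset\Omega$, such that:
\begin{enumerate}
\item $\OO$ is a finite union of $\Lambda$-orbits, and the stabilizer in $\Lambda$ of each $\omega\in\OO$ is a lattice in its stabilizer in $G$;
\item there is a compact set $\KK\subset\Omega$ such that $g\cdot\OO$ meets $\KK$ for every $g\in G$.
\end{enumerate}
\end{hypothesis}

The first condition will bound the length of our family of geodesics. The second will make the family dense.

\subsection{The axis of an alternating matrix}
Given $\omega\in\Omega$, let $X=\omega J$. Then $X$ is skew for $\langle\cdot,\cdot\rangle$, and $\det X=-1$. Its characteristic polynomial is monic of even degree and negative at $0$, so $X$ has a positive and a negative real eigenvalue. The corresponding eigenvectors are null and linearly independent, so they span a plane $P$ of signature $(1,1)$. By skewness, the two eigenvalues are $\pm\tau$ for some $\tau>0$.

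The space $P^\perp$ is $X$-invariant and positive definite. The remaining eigenvalues are therefore $\pm i\theta_1,\dots,\pm i\theta_{m-1}$ with $\theta_j>0$, and
\begin{equation}\label{product}
\tau\,\theta_1\cdots\theta_{m-1}=1 .
\end{equation}
We call $\ax(\omega)=P\cap\HH^n$ the \emph{axis} of $\omega$, and we call the $\theta_j$ its \emph{speeds}. For $h\in H$ we have $(h\cdot\omega)J=hXh^{-1}$. Thus $h\cdot\omega$ has the same speeds as $\omega$, and its axis is $h\ax(\omega)$.

\begin{lemma}\label{axis}
Let $\omega\in\Omega$ and $d=d(o,\ax(\omega))$. Then
\begin{equation}\label{killing}
|\beta(\omega)|^2=\tau^2\cosh^2d+\rho^2\sinh^2d
\end{equation}
for some $\rho\in[\min_j\theta_j,\max_j\theta_j]$, and
\begin{equation}\label{norm}
\|\omega\|\le e^{2d}\max\{\tau,\theta_1,\dots,\theta_{m-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{block}, $Xo=(-\beta,0)$, so $\langle Xo,Xo\rangle=|\beta|^2$. Write $o$ as in \eqref{fermi}. The vectors $Xp\in P$ and $Xu\in P^\perp$ are orthogonal, and $\langle Xp,Xp\rangle=\tau^2$. This gives \eqref{killing} with $\rho^2=\langle Xu,Xu\rangle$.

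Let $h\in H$ be the pure translation of length $d$ taking $o$ to $p$, so that $\|h\|=\|h^{-1}\|=e^d$. The axis of $h^{-1}\cdot\omega$ contains $o$. In a suitable Euclidean orthonormal basis, $h^{-1}Xh$ is therefore block diagonal, with blocks
$\left(\begin{smallmatrix}0&\tau\\ \tau&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-\theta_j\\ \theta_j&0\end{smallmatrix}\right)$.
Since $\|\omega\|=\|X\|$, we obtain \eqref{norm}.
\end{proof}

For $R\ge1$, define
\[
a_R=\diag(R^{-1/2},\dots,R^{-1/2},R^{n/2})\in G .
\]
This element acts on the blocks by
\begin{equation}\label{scale}
\alpha(a_R\cdot\omega)=R^{-1}\alpha(\omega),\qquad\beta(a_R\cdot\omega)=R^{m-1}\beta(\omega).
\end{equation}
The next lemma converts a bound on $a_R\cdot\omega$ into very precise information about the axis of $\omega$.

\begin{lemma}\label{near}
Let $\kappa,\kappa',R\ge1$ satisfy $R^m>2\kappa\kappa'$. Suppose that $\omega\in\Omega$, that $\alpha(a_R\cdot\omega)$ is $\kappa$-regular, and that $|\beta(a_R\cdot\omega)|\le\kappa'$. Then all speeds of $\omega$ lie in $[R/(2\kappa),2\kappa R]$, and
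\[
d(o,\ax(\omega))\le2\kappa\kappa'R^{-m}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the blocks of $\omega$. By \eqref{scale},
\[
|\beta|\le\kappa'R^{1-m}<R/(2\kappa).
\]
The matrix $X_0=\diag(\alpha,0)$ is normal. It has $0$ as a double eigenvalue, and its other eigenvalues have modulus in $[R/\kappa,\kappa R]$. Moreover $\|X-X_0\|=|\beta|$, where $X=\omega J$.

Since $X_0$ is normal, each eigenvalue of $X_0+t(X-X_0)$, for $0\le t\le1$, lies within $|\beta|$ of an eigenvalue of $X_0$. Its modulus is thus either at most $|\beta|$ or in $[R/(2\kappa),2\kappa R]$. These two ranges are disjoint. By continuity in $t$, exactly two eigenvalues of $X$ have modulus at most $|\beta|$.

By \eqref{killing} we have $\tau\le|\beta|$, so these two eigenvalues are $\pm\tau$. Hence all the speeds lie in the second range. Using \eqref{killing} again, the distance $d$ from $o$ to the axis satisfies
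\[
d\le\sinh d\le\frac{|\beta|}{\min_j\theta_j}\le2\kappa\kappa'R^{-m}.\qedhere
\]
\end{proof}

\subsection{Density of the family}
Assume Hypothesis \ref{hyp}. For $\kappa\ge1$ and $R\ge2\kappa$, define
\[
\LL(R,\kappa)=\{\ax(\omega):\omega\in\OO,\ \text{all speeds of $\omega$ lie in }[R/(2\kappa),2\kappa R]\}.
\]
Since $\Gamma\subset H\cap\Lambda$, this set of lines is $\Gamma$-invariant.

\begin{proposition}\label{dense}
There is $\kappa\ge1$ such that, for every $R\ge2\kappa$, each point of $\HH^n$ lies within distance $2\kappa^2R^{-m}$ of a line in $\LL(R,\kappa)$.
\end{proposition}

\begin{proof}
Choose $\kappa$ so that the singular values of all elements of $\KK$ lie in $[\kappa^{-1},\kappa]$. Let $z\in\HH^n$, and write $z=ho$ with $h\in H$. Apply Hypothesis \ref{hyp}(2) to $g=a_Rh^{-1}$. We obtain $\omega\in\OO$ such that
\[
a_R\cdot(h^{-1}\cdot\omega)\in\KK .
\]
Since $R^m\ge4\kappa^2$, Lemma \ref{interlace} shows that Lemma \ref{near} applies to $h^{-1}\cdot\omega$, with $\kappa'=\kappa$. Thus $\ax(\omega)\in\LL(R,\kappa)$, and
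\[
d(z,\ax(\omega))=d(o,\ax(h^{-1}\cdot\omega))\le2\kappa^2R^{-m}.\qedhere
\]
\end{proof}

\subsection{Length of the family}

\begin{lemma}\label{count}
We have $\#(\OO\cap\Omega_T)=O(T^{m(n-1)})$ for $T\ge1$.
\end{lemma}

\begin{proof}
It suffices to treat one orbit $\Lambda\cdot\omega\subset\OO$. The stabilizer of $\omega$ in $G$ is unimodular, and it meets $\Lambda$ in a lattice. The standard unfolding formula therefore gives a finite constant $c_\omega$ such that
\[
\int_{G/\Lambda}\#\bigl(g\Lambda\cdot\omega\cap S\bigr)\,dg=c_\omega\,\mu(S\cap G\cdot\omega)
\]
for all Borel sets $S\subset\Omega$. Let $V$ be a neighborhood of the identity in $G$ which injects into $G/\Lambda$, and on which $\|g\|^2\le2$. For $g\in V$ we have $g\cdot\Omega_T\subset\Omega_{2T}$. Taking $S=\Omega_{2T}$ gives
\[
\vol(V)\,\#(\Lambda\cdot\omega\cap\Omega_T)\le c_\omega\,\mu(\Omega_{2T}),
\]
and we conclude by Lemma \ref{volume}.
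\end{proof}

\begin{proposition}\label{length}
Fix $\kappa\ge1$. For $R\ge2\kappa$, the lines of $\LL(R,\kappa)$ project to finitely many closed geodesics in $M$, of total length $O(R^{m(n-1)})$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the closed ball of radius $\Delta$ about $o$, which projects onto $M$. Suppose that $\omega\in\OO$ has all its speeds in $[R/(2\kappa),2\kappa R]$, and that its axis meets $\mathcal B$. The speeds are at least $1$, so $\tau\le1$ by \eqref{product}. Then \eqref{norm} gives $\|\omega\|\le2\kappa e^{2\Delta}R$. By Lemma \ref{count}, only $O(R^{m(n-1)})$ lines of $\LL(R,\kappa)$ meet $\mathcal B$. In particular, $\LL(R,\kappa)$ consists of finitely many $\Gamma$-orbits.

Let $l\in\LL(R,\kappa)$, and choose points $p_1,p_2,\ldots$ on $l$ at mutual distances greater than $2\Delta$. Choose $\gamma_j\in\Gamma$ with $\gamma_jp_j\in\mathcal B$. The elements $\gamma_j$ are distinct, while the lines $\gamma_jl$ belong to a finite set. Hence a nontrivial element of $\Gamma$ preserves $l$. This element has no fixed point, so it translates along $l$, and $l$ projects to a closed geodesic.

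These closed geodesics are covered by the projections of the segments $l\cap\mathcal B$ with $l\in\LL(R,\kappa)$. Each such segment has length at most $2\Delta$, and the bound follows.
\end{proof}

\section{Main theorem}\label{s.main}

\begin{theorem}\label{main}
If $\Gamma$ satisfies Hypothesis \ref{hyp}, then $M=\Gamma\backslash\HH^n$ satisfies $\ell_M(\eps)=O(\eps^{1-n})$ for $0<\eps\le1/2$.
\end{theorem}

Propositions \ref{dense} and \ref{length} already provide an $\eps$-dense \emph{union} of closed geodesics with the right total length. It remains to join the components. The next lemma holds for closed hyperbolic manifolds of any dimension. For surfaces it is \cite[Theorem 2.4]{BPS}.

\begin{lemma}\label{join}
There is $K>0$ with the following property. Let $c_1,\dots,c_k$ be geodesic segments in $M$ of total length $\ell$, and let $0<\eps\le1$. Then there is a closed geodesic of length at most
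\[
\ell+k\bigl(2\log(1/\eps)+K\bigr)
\]
which passes within distance $\eps$ of every point of every $c_i$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ smaller than the injectivity radius of $M$, with $\sinh\delta\le1/2$. Let $K$ be given by Theorem \ref{spec}. Extend each $c_i$ by $r=\log(1/\eps)$ at both ends, and apply Theorem \ref{spec} to the extended segments. We obtain a closed geodesic $\gamma$ with the stated length bound.

Lift one of the extended segments to $c\colon[0,T]\to\HH^n$. By the choice of $\delta$, some lift $P\cap\HH^n$ of $\gamma$ is within $\delta$ of $c(t)$ for all $t\in[0,T]$. Let $y(t)$ be the component of $c(t)$ in $P^\perp$. By \eqref{fermi}, its length $\langle y(t),y(t)\rangle^{1/2}$ equals $\sinh d(t)$, where $d(t)$ is the distance from $c(t)$ to $P\cap\HH^n$.

Since $c''=c$, we have $y''=y$, and so
\[
y(t)=\frac{\sinh(T-t)}{\sinh T}\,y(0)+\frac{\sinh t}{\sinh T}\,y(T).
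\]
For $r\le t\le T-r$, it follows that
\[
d(t)\le\sinh d(t)\le(e^{-t}+e^{-(T-t)})\sinh\delta\le\eps .\qedhere
\]
\end{proof}

We can cover $M$ by finitely many balls, and fill each ball with $O(\eps^{1-n})$ chords which are parallel in the Klein model. Applying Lemma \ref{join} to these chords gives the upper bound in \eqref{gap}. We now apply it to the family constructed in \S\ref{s.constr}.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\ell_M$ is non-increasing, we may assume that $\eps$ is small. Let $\kappa$ be as in Proposition \ref{dense}, and define $R$ by $2\kappa^2R^{-m}=\eps/2$. For small $\eps$ we have $R\ge2\kappa$. By Propositions \ref{dense} and \ref{length}, there are distinct closed geodesics $\gamma_1,\dots,\gamma_k$ whose union is $\eps/2$-dense, and whose total length is
\[
\ell=O(R^{m(n-1)})=O(\eps^{1-n}).
\]

Let $r=\log(2/\eps)>1$. At most $2\ell/r$ of the $\gamma_i$ have length at least $r/2$. The number of closed geodesics in $M$ of length less than $r/2$ is $O(e^{(n-1)r/2})=O(\eps^{(1-n)/2})$. Therefore
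\[
kr\le2\ell+O\bigl(\eps^{(1-n)/2}\log(2/\eps)\bigr)=O(\eps^{1-n}).
\]
Regard each $\gamma_i$ as a segment, and apply Lemma \ref{join} with $\eps/2$ in place of $\eps$. We obtain an $\eps$-dense closed geodesic of length at most $\ell+k(2r+K)=O(\eps^{1-n})$.
\end{proof}

\section{Verifying the hypothesis}\label{s.verify}

\begin{theorem}\label{verify}
Let $\Gamma$ be the fundamental group of a closed arithmetic hyperbolic manifold of type I or II and of odd dimension $n\ge3$. After conjugation, a finite index subgroup of $\Gamma$ lies in $H$ and satisfies Hypothesis \ref{hyp}. If the field of definition is not $\QQ$, we can take $\Lambda$ to be cocompact and $\OO$ to be a single $\Lambda$-orbit.
\end{theorem}

We use the notation of \S\ref{s.arith}. We will embed the orthogonal group of $(A,\sigma)$ in a unitary group, which we choose so that it also contains a rational symplectic group. When $F=\QQ$, the lattice $\Lambda$ is not cocompact. In this case we arrange for the symplectic group to contain a maximal split torus, which serves as a substitute for compactness.

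\subsection{A quadratic extension}
There are elements $Y_1,\dots,Y_m\in A$, orthogonal idempotents $p_1,\dots,p_m$ with sum $1$, and scalars $d_i\in F^\times$, such that
\begin{equation}\label{Yi}
\sigma(Y_i)=-Y_i,\qquad Y_i^2=d_ip_i,\qquad Y_iY_j=0\quad(i\ne j).
\end{equation}
In type I, let $Y_i$ have the block $\left(\begin{smallmatrix}0&-q_{2i}\\ q_{2i-1}&0\end{smallmatrix}\right)$ in rows and columns $2i-1$ and $2i$, and zeros elsewhere. In type II, let $Y_i$ have the single nonzero entry $q_i$, in position $(i,i)$.

At a non-identity embedding of $F$, the element $Y_i$ becomes a nonzero real skew-symmetric matrix, so its square has negative trace. Hence $d_i$ is negative at each such embedding. We set
\[
b=1\quad\text{if }F=\QQ,\qquad b=-1\quad\text{if }F\neq\QQ .
\]

\begin{lemma}\label{field}
There is a quadratic extension $E=F(\sqrt w)$ such that:
\begin{enumerate}
\item $w$ is positive at the identity embedding of $F$, and negative at all others;
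\item each $b/d_i$ is a norm from $E$;
\item in type II, $D\otimes_FE$ is a division algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set of finite places of $F$ which contains the places above $2$, those at which some $d_i$ is not a unit, and, in type II, those at which $D$ ramifies. Choose an ideal $\mathfrak m$ supported on $\Sigma$ so that every element congruent to $1$ modulo $\mathfrak m$ is a unit and a square at each place of $\Sigma$.

Choose an integer $w_0\equiv1\pmod{\mathfrak m}$ of $F$ with the signs required in (1). The narrow ray class of $(w_0)$ modulo $\mathfrak m$ contains a prime ideal $\mathfrak p\notin\Sigma$. Thus $\mathfrak p$ has a generator $w\equiv1\pmod{\mathfrak m}$ which satisfies (1). Since $w$ generates a prime ideal, it is not a square in $F$.

Consider the Hilbert symbols $(w,b/d_i)_v$. At the identity embedding we have $w>0$, and at the other real places we have $b/d_i>0$. At $v\in\Sigma$ the element $w$ is a square. Every remaining place other than $\mathfrak p$ is non-dyadic, and both entries are units there. So the symbol is trivial for all $v\ne\mathfrak p$, and by Hilbert reciprocity it is also trivial at $\mathfrak p$. The Hasse norm theorem gives (2).

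In type II, the algebra $D$ ramifies at some place, which lies in $\Sigma$ and therefore splits in $E$. This gives (3).
\end{proof}

\subsection{The lattice}
Let $B=A\otimes_FE$. We extend $\sigma$ to $B$ by $E$-linearity, and we write $y\mapsto\bar y$ for the automorphism of $B$ induced by the nontrivial automorphism of $E/F$. Then $y^*=\sigma(\bar y)$ is a unitary involution. Let $\bG=\SU(B,*)$ be the $F$-group of elements of reduced norm $1$ with $g^*g=1$.

Embedding $E$ in $\RR$ over the identity embedding of $F$, we obtain an injective homomorphism $\iota\colon B\to M_N(\RR)$. The map $y\mapsto(\iota(y),\iota(\bar y))$ identifies $B\otimes_F\RR$ with $M_N(\RR)\times M_N(\RR)$. Under this identification,
\[
\bG(\RR)=\{(g,\sigma(g)^{-1}):g\in G\},
\]
which we identify with $G$ using the first coordinate. At each other real place, $B$ becomes $M_N(\mathbb C)$ with the conjugate transpose, by Lemma \ref{field}(1). Thus $\bG$ becomes the compact group $\SU(N)$ there.

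Let $\oo_B$ be the order of $B$ generated by $\oo$ and the integers of $E$. It is stable under $\sigma$ and $*$. We set
\[
\Lambda=\bG(F)\cap\oo_B,
\]
which we regard as a subgroup of $G$ through $\iota$. By (A1) and (A2), $\Lambda$ is a lattice in $G$, and it is cocompact if $F\ne\QQ$. It contains $H\cap\oo$, and hence a finite index subgroup of $\Gamma$.

\subsection{A rational symplectic subgroup}
Using Lemma \ref{field}(2), choose $e_i\in E$ with $e_i\bar e_i=b/d_i$. Set $Y=\sum_ie_iY_i\in B$. By \eqref{Yi},
\begin{equation}\label{Y}
\sigma(Y)=-Y,\qquad Y\bar Y=b .
\end{equation}
The real matrix $\iota(Y)J$ is therefore alternating and invertible. Let $\omega_0\in\Omega$ be the positive multiple of it that has determinant $1$. For $g\in\bG(F)$, we have
\begin{equation}\label{equivariant}
\iota\bigl(gY\sigma(g)\bigr)J=\iota(g)\,\bigl(\iota(Y)J\bigr)\,\iota(g)^t .
\end{equation}
Let $\bL$ be the $F$-subgroup of $\bG$ defined by the equation $gY\sigma(g)=Y$.

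\begin{lemma}\label{symp}
The group $\bL(\RR)$ is the stabilizer of $\omega_0$ in $G$. Moreover, $\bL=\Sp(A_0,\sigma_0)$ for a central simple $F$-algebra $A_0$ of degree $N$ with a symplectic involution $\sigma_0$. If $F=\QQ$, then $A_0\cong A$.
\end{lemma}

\begin{proof}
In $B\otimes_F\RR$, the element $Y$ is the pair $(\iota(Y),b\,\iota(Y)^{-1})$, by \eqref{Y}. For $(g,\sigma(g)^{-1})\in\bG(\RR)$, the defining equation of $\bL$ in the first coordinate says that $g\cdot\omega_0=\omega_0$. The equation in the second coordinate follows from the first by taking inverses. This proves the first claim.

Define maps of $B$ by
\[
\varphi(y)=Y\bar yY^{-1},\qquad\sigma_0(y)=Y\sigma(y)Y^{-1}.
\]
By \eqref{Y}, $\varphi$ is a semilinear automorphism of order two. By Galois descent, its fixed set $A_0$ is a central simple $F$-algebra with $A_0\otimes_FE=B$. Since $\sigma$ is orthogonal and $\sigma(Y)=-Y$, the map $\sigma_0$ is a symplectic involution. Using \eqref{Y} again, we find
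\[
\sigma_0(\varphi(y))=y^*=\varphi(\sigma_0(y)).
\]
Thus $\sigma_0$ preserves $A_0$, and agrees with $*$ on it.

An element $g$ of $\bG$ satisfies $\sigma(g)=\bar g^{-1}$. Hence it belongs to $\bL$ exactly when $\varphi(g)=g$. Symplectic elements have reduced norm $1$, so we conclude that $\bL=\Sp(A_0,\sigma_0)$.

Finally, suppose that $F=\QQ$, so that $Y\bar Y=1$. For $u\in E^\times$, the element $x=u+\bar uY$ satisfies $Y\bar x=x$. It is invertible for all but finitely many values of $u/\bar u$. For such a choice, $Y=x\bar x^{-1}$, and so $\varphi(xyx^{-1})=x\bar yx^{-1}$ for all $y\in B$. Therefore $A_0=xAx^{-1}$.
\end{proof}

\begin{lemma}\label{rank}
If $F=\QQ$, then $\bL$ contains a maximal $\QQ$-split torus of $\bG$.
\end{lemma}

\begin{proof}
It suffices to show that the $\QQ$-rank of $\bL$ is at least that of $\bG$. For both groups, the $\QQ$-rank is the Witt index of the underlying form over the relevant division algebra \cite[\S2.3]{PR}.

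In type I, we have $A_0\cong M_N(\QQ)$, so $\bL$ is the split symplectic group, of rank $m$. The group $\bG$ is defined by a Hermitian form on $E^{2m}$, whose Witt index is at most $m$.

In type II, we have $A_0\cong M_m(D)$. Thus $\sigma_0$ is adjoint to a form on $D^m$ which is Hermitian for the standard involution of $D$. A nondegenerate form $f$ of this kind of rank $k\geq2$ is isotropic. Indeed, $v\mapsto f(v,v)$ is a rational quadratic form in $4k\ge8$ variables. It is an orthogonal sum of multiples of the norm form of $D$, which is indefinite because $D$ splits over $\RR$. So it represents zero by Meyer's theorem. Splitting off hyperbolic planes, we see that $\bL$ has $\QQ$-rank $\lfloor m/2\rfloor$.

On the other hand, $D\otimes E$ is a division algebra by Lemma \ref{field}(3). The group $\bG$ is defined by a Hermitian form of rank $m$ over this algebra, so its $\QQ$-rank is at most $\lfloor m/2\rfloor$.
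\end{proof}

\begin{proof}[Proof of Theorem \ref{verify}]
We claim that there are a compact set $\CC\subset G$ and a finite set $\Xi\subset\bG(F)$ with
\begin{equation}\label{coarse}
G=\CC\,\bL(\RR)\,\Xi\,\Lambda .
\end{equation}
If $F\ne\QQ$, this holds with $\Xi=\{1\}$, because $\Lambda$ is cocompact. If $F=\QQ$, it follows from (A3) and Lemma \ref{rank}.

Define
\[
\OO=\bigcup_{\xi\in\Xi}\Lambda\xi^{-1}\cdot\omega_0,\qquad\KK=\CC\cdot\omega_0 .
\]
Each point of $\OO$ has the form $\eta\cdot\omega_0$ with $\eta\in\bG(F)$. By Lemma \ref{symp}, its stabilizer in $G$ is the group of real points of the semisimple $F$-group $\eta\bL\eta^{-1}$. This $F$-group is compact at the other real places, so by (A1) the stabilizer meets $\Lambda$ in a lattice. This is condition (1) of Hypothesis \ref{hyp}.

Given $g\in G$, write $g=cs\xi\lambda$ according to \eqref{coarse}. Then $\omega=\lambda^{-1}\xi^{-1}\cdot\omega_0$ belongs to $\OO$, and
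\[
g\cdot\omega=cs\cdot\omega_0=c\cdot\omega_0\in\KK .
\]
This is condition (2).
\end{proof}

Theorems \ref{main} and \ref{verify} give the upper bound of Theorem \ref{thmA} for a finite cover of $M$. Together with the observations in \S\ref{s.tubes}, this proves Theorem \ref{thmA}.

\section{Extension to packings}\label{s.ext}

We now prove Theorem \ref{thmB}. Suppose that $F\ne\QQ$, so that $\Lambda$ is cocompact and $\OO=\Lambda\cdot\omega_0$. We pass to a congruence subgroup to separate the axes. This could enlarge the constant $\kappa$ in Proposition \ref{dense}, so we need a second argument for density which keeps $\kappa$ fixed.

\subsection{Separating the axes}
We begin with a converse to Lemma \ref{near}.

\begin{lemma}\label{converse}
There is $\kappa_0$, depending only on $n$, with the following property. If $R\ge4$, all speeds of $\omega\in\Omega$ lie in $[R/4,4R]$, and $d(o,\ax(\omega))\le R^{-m}$, then $a_R\cdot\omega\in\Omega_{\kappa_0}$.
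\end{lemma}

\begin{proof}
By \eqref{product}, $\tau\le(4/R)^{m-1}\le1$. The distance $d$ from $o$ to the axis is at most $1$, so $\cosh d\le2$ and $\sinh d\le2d$. Lemma \ref{axis} gives
\[
\|\alpha(\omega)\|\le4e^2R,\qquad|\beta(\omega)|\le2\tau+8Rd\le(2\cdot4^{m-1}+8)R^{1-m}.
\]
Now apply \eqref{scale}.
\end{proof}

\begin{lemma}\label{congruence}
There is a finite index subgroup $\Lambda'<\Lambda$ such that, for every $g\in G$, at most one $\omega\in\Lambda'\cdot\omega_0$ satisfies $g\cdot\omega\in\Omega_{\kappa_0}$.
\end{lemma}

\begin{proof}
Write $G=\CC\Lambda$ with $\CC$ compact. The set $S=\OO\cap\CC^{-1}\cdot\Omega_{\kappa_0}$ is finite by Lemma \ref{count}.

Choose a positive integer $k$ with $kY\in\oo_B$. By \eqref{equivariant}, the rule $\lambda\cdot\omega_0\mapsto k\lambda Y\sigma(\lambda)$ is a well-defined injection of $\OO$ into $\oo_B$. Choose a positive integer $q$ so that the images of the elements of $S$ are distinct modulo $q\oo_B$. Let $\Lambda'$ consist of the elements of $\Lambda$ which are congruent to $1$ modulo $q\oo_B$. This is a normal subgroup of finite index, and distinct elements of $S$ lie in distinct $\Lambda'$-orbits.

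Let $g=c\lambda$ with $c\in\CC$ and $\lambda\in\Lambda$. Suppose that $\omega_1,\omega_2\in\Lambda'\cdot\omega_0$ are both sent into $\Omega_{\kappa_0}$ by $g$. Then $\lambda\cdot\omega_1$ and $\lambda\cdot\omega_2$ belong to $S$. By normality they lie in the same $\Lambda'$-orbit, so $\omega_1=\omega_2$.
\end{proof}

\subsection{Density with a fixed range of speeds}
Consider the subgroup
\[
U=\Bigl\{u_x=\begin{pmatrix}I&0\\x^t&1\end{pmatrix}:x\in\RR^n\Bigr\}<G .
\]
It acts on the blocks by
\begin{equation}\label{unip}
\alpha(u_x\cdot\omega)=\alpha(\omega),\qquad\beta(u_x\cdot\omega)=\beta(\omega)+\alpha(\omega)x .
\end{equation}
The next lemma is the well-known minimality of horospherical actions on compact quotients; compare \cite{Veech}. We include the usual proof by Margulis's thickening argument.

\begin{lemma}\label{minimal}
For each nonempty open set $V\subset G/\Lambda'$, there is a bounded set $U_0\subset U$ such that $U_0y$ meets $V$ for every $y\in G/\Lambda'$.
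\end{lemma}

\begin{proof}
Let $Z<G$ be the group of block upper triangular matrices with diagonal blocks of sizes $n$ and $1$. Let $Z_\delta$ be the set of its elements whose entries are within $\delta$ of those of the identity. For $R\ge1$ we have $a_RZ_\delta a_R^{-1}\subset Z_\delta$. Choose $\delta>0$ and a nonempty open set $V'$ with $Z_\delta^{-1}V'\subset V$.

Let $U_1$ be a bounded neighborhood of the identity in $U$. Then $W=Z_\delta U_1$ is a neighborhood of the identity in $G$. Choose an open neighborhood $W_1$ of the identity with $W_1W_1^{-1}\subset W$, and cover the compact space $G/\Lambda'$ by finitely many sets $W_1y_i$. For every $y$, the set $Wy$ contains one of the sets $W_1y_i$.

By the Howe--Moore theorem \cite{HM}, the action of $(a_R)$ on $G/\Lambda'$ is mixing. So there is $R\geq 1$ such that $a_RW_1y_i$ meets $V'$ for all $i$. For every $y$, we can thus find $z\in Z_\delta$ and $u\in U_1$ with $a_Rzuy\in V'$. This gives
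\[
(a_Rua_R^{-1})\,a_Ry\in(a_Rza_R^{-1})^{-1}V'\subset V .
\]
Since $a_Ry$ is an arbitrary point, we can take $U_0=a_RU_1a_R^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\OO'=\Lambda'\cdot\omega_0$, $\Gamma'=\Gamma\cap H\cap\Lambda'$ and $M'=\Gamma'\backslash\HH^n$. The data $(\Gamma',\Lambda',\OO')$ again satisfy Hypothesis \ref{hyp}, because $\Lambda'$ is cocompact and has finite index in $\Lambda$. Given a small $\eps$, define $R$ by $R^{-m}=2\eps$. Let $\LL'$ be the set of axes of the elements of $\OO'$ whose speeds all lie in $[R/4,4R]$. By Proposition \ref{length} with $\kappa=2$, the lines of $\LL'$ project to finitely many closed geodesics in $M'$.

Suppose that two distinct lines of $\LL'$ are at distance less than $2\eps$. Then some point $ho$, with $h\in H$, is within $R^{-m}$ of both. By Lemma \ref{converse}, the element $a_Rh^{-1}$ sends two distinct elements of $\OO'$ into $\Omega_{\kappa_0}$. This contradicts Lemma \ref{congruence}. So the open $\eps$-neighborhoods of the lines of $\LL'$ are pairwise disjoint. Consequently, the closed geodesics are simple, and their $\eps$-tubes are embedded and disjoint.

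Let $V$ be the set of cosets $g\Lambda'$ such that $g\cdot\OO'$ contains a matrix with all singular values in $(1/2,2)$. This set is open. It is nonempty, because $G\cdot\omega_0$ contains an orthogonal matrix. Let $U_0$ be given by Lemma \ref{minimal}.

Given $z=ho$ with $h\in H$, there are $u\in U_0$ and $\omega\in\OO'$ such that $ua_Rh^{-1}\cdot\omega$ has all its singular values in $(1/2,2)$. By Lemma \ref{interlace} and \eqref{unip}, the block $\alpha(a_Rh^{-1}\cdot\omega)$ is $2$-regular, and $|\beta(a_Rh^{-1}\cdot\omega)|\le\kappa'$ for a constant $\kappa'\geq1$ depending only on $U_0$. When $\eps$ is small enough, Lemma \ref{near} shows that $\ax(\omega)\in\LL'$, and that
\[
d(z,\ax(\omega))\le4\kappa'R^{-m}=8\kappa'\eps .
\]
Thus the union of the closed geodesics is $8\kappa'\eps$-dense.

Let $\ell$ be its total length. By \eqref{tube}, density gives $v_{n-1}\,\ell\sinh^{n-1}(8\kappa'\eps)\ge\vol(M')$. The embedded $\eps$-tubes therefore have total volume
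\[
v_{n-1}\,\ell\sinh^{n-1}\eps\ge\Bigl(\frac{\sinh\eps}{\sinh(8\kappa'\eps)}\Bigr)^{n-1}\vol(M'),
\]
which is at least a fixed positive multiple of $\vol(M')$.
\end{proof}

\end{document}
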